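\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oL}{\overline{\Lambda}}

\begin{document}

\title{A short proof of the Darling--Erd\H{o}s theorem\\ for L\'evy processes at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Darling--Erd\H{o}s theorem of Kevei and Mason for
L\'evy processes attracted at zero to a stable law of index $\alpha\in(0,2)$.
One application of the strong Markov property replaces the exponential
inequalities of the original argument. For $\alpha=1$ the statement in their
preprint needs a correction. We prove it with a centering that includes the
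negative jumps, and we determine exactly when the original centering works.
\end{abstract}

\section{Introduction}\label{s1}

Let $S_n$ be the partial sums of i.i.d.\ random variables distributed as $\zeta$.
When $\zeta$ is centered, with unit variance and a finite third moment, Darling
and Erd\H{o}s \cite{DE} showed that $\max_{k\le n}S_k/\sqrt{k}$, linearly
normalized, has the Gumbel limit $\exp(-e^{-x})$. The exact moment condition was
found by Einmahl \cite{E89}.

Heavy tails lead to a Fr\'echet limit instead. Suppose that
$\p(\zeta>x)\sim x^{-\alpha}$ and $\p(\zeta<-x)=O(x^{-\alpha})$, where
$\alpha\in(0,2)\setminus\{1\}$, and that $\E\zeta=0$ if $\alpha>1$. Bertoin
\cite{B98} proved that then
\[
\lim_{n\to\infty}\p\Big(\max_{k\le n}k^{-1/\alpha}S_k\le x(\log n)^{1/\alpha}\Big)
=e^{-x^{-\alpha}},\qquad x>0.
\]
Kevei and Mason \cite{KM} gave a small-time version for a L\'evy process $X$,
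allowing a slowly varying factor in the tail of the L\'evy measure. With a
norming function $a$ and a centering function $c$ vanishing at $0$, put
\begin{equation}\label{YZM}
Y_t^c=\sup_{t\le s\le1}\frac{\sup_{u\le s}(X_u-c(u))}{a(s)},\quad
Z_t^c=\sup_{t\le s\le1}\frac{X_s-c(s)}{a(s)},\quad
M_t=\sup_{t\le s\le1}\frac{m_s}{a(s)},
\end{equation}
where $m_s=\sup_{u\le s}(\Delta X_u)_+$ is the largest positive jump up to time
$s$, and $x_+=\max\{x,0\}$. Their theorems say that each of these variables,
divided by $(-\log t)^{1/\alpha}$, has the limit law $e^{-x^{-\alpha}}$ as
$t\downarrow0$. The law of $M_t$ is explicit, so the work lies in comparing
$Y_t^c$ with $M_t$. In \cite{KM} this takes two exponential inequalities, three
corollaries and six lemmas, which separate upper from lower bounds, positive from
negative jumps, and the different ranges of $\alpha$.

We make the comparison in one step. The centered process moves by more than
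$\lambda a(s)$ before time $s$ with probability $O(\lambda^{-\beta})$, for some
$\beta>\alpha/2$. By the strong Markov property, two successive such moves have
probability $O(\lambda^{-2\beta})$. For $\lambda$ of order
$(-\log t)^{1/\alpha}$, this is small enough to be summed over the $-\log t$
geometric time scales in $[t,1]$. Finally, a path that makes at most one such
move is uniformly close to a path with a single jump and no other motion.

For $\alpha\ne1$ this proves the theorems of \cite{KM} as stated. For $\alpha=1$,
Theorems 3 and 4 of \cite{KM} are false without a further hypothesis; see Remark
\ref{counter}. We prove them in exactly the cases in which they hold, and we show
that with a two-sided centering they always hold. Statement numbers and this
correction refer to the arXiv version of June 2019; we make no claim about the
statements in the journal version.

The plan of comparing the process with its largest jump along a geometric
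sequence of times comes from \cite{B98} and \cite{KM}. The Poisson computation in
Section \ref{s4} is a condensed form of the one in \cite{KM}. Squaring a tail
probability by stopping is the device behind the inequality of
Hoffmann-J{\o}rgensen \cite{HJ}, and Lemma \ref{moment} is a standard truncation
estimate in the manner of Pruitt \cite{Pruitt}. No result of these four papers is
assumed. Sections \ref{s2} and \ref{s3} contain the notation and the results, and
Sections \ref{s4} and \ref{s5} the proofs.

\section{Notation}\label{s2}

The setting is that of \cite{KM}. The process $X$ has no Gaussian part, $N$ is
its Poisson measure of jumps, with intensity $\dd u\,\Lambda(\dd y)$, and
$\widetilde N$ is the compensated measure. Thus
\begin{equation}\label{LI}
X_s=\gamma s+\int_0^s\!\!\int_{|y|\le1}y\,\widetilde N(\dd u,\dd y)
+\int_0^s\!\!\int_{|y|>1}y\,N(\dd u,\dd y).
\end{equation}
Here $\gamma=\gamma_++\gamma_-$, where $\gamma_+=\int_{(0,1]}y\Lambda(\dd y)$ and
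$\gamma_-=\int_{[-1,0)}y\Lambda(\dd y)$, an infinite integral being replaced by
$0$. Write $\oL_+(z)=\Lambda((z,\infty))$, $\oL_-(z)=\Lambda((-\infty,-z))$ and
$\oL=\oL_++\oL_-$. The hypotheses are
\begin{gather}
\oL_+(z)=z^{-\alpha}\ell(z),\quad \alpha\in(0,2),\quad
\ell\text{ slowly varying at }0,\label{RV}\\
\oL_-(z)=O(\oL_+(z)),\quad z\downarrow0,\label{bal}
\end{gather}
and super-slow variation of $\ell$: with $\xi(z)=(-\log z)^{-1}$, for some
$\delta_0>0$,
\begin{equation}\label{SSV}
\lim_{z\downarrow0}\frac{\ell(z\xi(z)^{\delta})}{\ell(z)}=1
\quad\text{uniformly in }\delta\in[0,\delta_0].
\end{equation}
Using (\ref{SSV}) at $z$ and at $z'=z\xi(z)^{\delta_0}$, where
$\xi(z')\le\xi(z)$, we can double $\delta_0$. So (\ref{SSV}) holds for every
$\delta_0$.

The norming function is $a(s)=\sup\{z:\oL_+(z)>1/s\}$. It is positive and
nondecreasing. By the inversion theorem for regularly varying functions
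\cite[Theorem 1.5.12]{BGT}, it varies regularly at $0$ with index $1/\alpha$, and
\begin{equation}\label{inv}
s\,\oL_+(a(s))\to1,\quad s\downarrow0.
\end{equation}
In particular $\log a(s)\sim\alpha^{-1}\log s$ as $s\downarrow0$, and
$a(s)/a(s/e)$ is bounded on $(0,1]$. We need two centerings. The first is
\[
b(s)=s\Big(\gamma-\int_{a(s)<|y|\le1}y\,\Lambda(\dd y)\Big).
\]
The second, used in \cite{KM} for $\alpha=1$, involves only the positive jumps:
\[
c_+(s)=\begin{cases}
s\int_{(0,a(s)]}y\,\Lambda(\dd y),&\text{if }\int_{(0,1]}y\,\Lambda(\dd y)<\infty,\\[2pt]
-s\int_{(a(s),1]}y\,\Lambda(\dd y),&\text{otherwise.}
\end{cases}
\]

We abbreviate
\[
L=-\log t,\qquad r=L^{1/\alpha}.
\]
Unspecified limits are taken as $t\downarrow0$. The letter $C$ denotes constants
that do not depend on $s,t,u$ or $\lambda$.

\section{Results}\label{s3}

We begin with the jumps. The following is Theorem 1 of \cite{KM}.

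\begin{theorem}\label{thmM}
Under (\ref{RV}) and (\ref{SSV}), $\p(M_t\le xr)\to e^{-x^{-\alpha}}$ for every
$x>0$.
\end{theorem}

Next comes the Darling--Erd\H{o}s theorem, in both of its versions.

\begin{theorem}\label{thmDE}
Assume (\ref{RV}), (\ref{bal}) and (\ref{SSV}). Let either $\alpha\ne1$ and
$c=0$, or $\alpha\in(0,2)$ and $c=b$. Then for every $x>0$
\[
\lim_{t\downarrow0}\p(Y_t^c\le xr)=\lim_{t\downarrow0}\p(Z_t^c\le xr)
=e^{-x^{-\alpha}}.
\]
\end{theorem}

The case $c=0$ is Theorem 2 of \cite{KM}, together with Theorem 4 there for
$\alpha\ne1$. The case $c=b$ includes $\alpha=1$, with no integrability condition
on the negative jumps. Our last result has exactly the hypotheses of
\cite[Theorems 3 and 4]{KM} for $\alpha=1$.

\begin{theorem}\label{thm1}
Assume (\ref{RV}) with $\alpha=1$, (\ref{bal}), (\ref{SSV}) and
$\int_{[-1,0)}|y|\Lambda(\dd y)<\infty$. Put
\begin{equation}\label{dD}
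d(s)=s\int_{[-a(s),0)}|y|\,\Lambda(\dd y),\qquad D(s)=\frac{d(s)}{a(s)},
\end{equation}
and let $V_t$ be either $Y_t^{c_+}$ or $Z_t^{c_+}$. Then for every $x>0$
\begin{equation}\label{lim1}
\p(V_t\le xL)-\exp\Big\{-\int_0^1\frac{\dd v}{x+D(t^v)/L}\Big\}\to0.
\end{equation}
Consequently, $\p(V_t\le xL)\to e^{-1/x}$ for all $x>0$ if and only if
\begin{equation}\label{iff}
D(t^v)/L\to0\quad\text{in Lebesgue measure on }\{0<v<1\}.
\end{equation}
\end{theorem}

\begin{remark}
By (\ref{inv}), $a(s)/s\sim\ell(a(s))$ when $\alpha=1$, so that
\begin{equation}\label{Dasy}
D(s)=\frac{1+o(1)}{\ell(a(s))}\int_{[-a(s),0)}|y|\,\Lambda(\dd y),
\quad s\downarrow0.
\end{equation}
The integral tends to $0$. Hence $D(s)=o(-\log s)$, and (\ref{iff}) holds, if
there are no negative jumps or if $\liminf_{z\downarrow0}\ell(z)\log(1/z)>0$.
This covers every $\ell$ that stays away from $0$.
\end{remark}

\begin{remark}\label{counter}
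Condition (\ref{iff}) can fail. Take the symmetric measure
\[
\Lambda(\dd y)=y^{-2}\big(1+|\log|y||\big)^{-2}\dd y.
\]
Then $\alpha=1$ and $\ell(z)\sim(\log z)^{-2}$, which satisfies (\ref{SSV}). Also
$\int_{[-z,0)}|y|\Lambda(\dd y)=(1-\log z)^{-1}$ for $z\le1$. So all hypotheses
of \cite[Theorems 3 and 4]{KM} are met. But (\ref{Dasy}) gives
$D(s)\sim-\log s$, so $D(t^v)/L\to v$. By (\ref{lim1}) and bounded convergence,
\[
\p(V_t\le xL)\to\exp\Big\{-\int_0^1\frac{\dd v}{x+v}\Big\}=\frac{x}{1+x},
\]
which is not $e^{-1/x}$. The gap is in the last step of the proof of
\cite[Lemma 6]{KM}, where the negative jumps are handled as for $\alpha\ne1$. For
$\alpha=1$ they produce the drift $-d(s)$, which need not be $O(a(s))$.
\end{remark}

\section{Proof of Theorem \ref{thmM}}\label{s4}

\subsection{Preliminaries}

Let $d\ge0$ be any nondecreasing function on $(0,1]$, and put $D=d/a$ and
\[
F_t(x)=\exp\Big\{-\int_0^1\big(x+D(t^v)/r\big)^{-\alpha}\dd v\Big\}.
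\]
The limit relations in all three theorems have the form
\begin{equation}\label{form}
\p(V_t\le xr)-F_t(x)\to0\quad\text{for all }x>0.
\end{equation}
For Theorems \ref{thmM} and \ref{thmDE} only $d=0$ is needed, and then
$F_t(x)=e^{-x^{-\alpha}}$. Since $0\le F_t'(x)\le\alpha x^{-\alpha-1}$ for all
$t$, property (\ref{form}) is preserved when $V_t$ is changed by $o_\p(r)$.

From now on we assume that \emph{$\Lambda$ is concentrated on $[-1,1]$}. To
justify this, delete the jumps of modulus greater than $1$, keeping the functions
$a,b,c,d$ as they are. Let $\sigma>0$ be the time of the first deleted jump, and
let $S$ be the sum of the moduli of those deleted up to time $1$. The variables in
(\ref{YZM}) change by at most $S/a(\sigma\wedge1)$, which is finite and does not
depend on $t$. Near $0$ the tails $\oL_\pm$ change by constants, so
(\ref{RV})--(\ref{inv}) remain true. We also assume (\ref{bal}) throughout. This
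costs nothing in Theorem \ref{thmM}, as $M_t$ ignores the negative jumps.

For $0<p<\alpha<q$, Karamata's theorem \cite[Theorem 1.5.11]{BGT} and (\ref{bal})
give, as $z\downarrow0$,
\begin{align*}
\int_{|y|\le z}|y|^q\Lambda(\dd y)&\le q\int_0^zy^{q-1}\oL(y)\,\dd y
=O(z^q\oL_+(z)),\\
\int_{|y|>z}|y|^p\Lambda(\dd y)&=z^p\oL(z)+p\int_z^1y^{p-1}\oL(y)\,\dd y
=O(z^p\oL_+(z)).
\end{align*}
Take $z=a(s)$ and use (\ref{inv}). We get, for $0<s\le1$,
\begin{equation}\label{K}
s\int_{|y|\le a(s)}|y|^q\Lambda(\dd y)\le Ca(s)^q,\qquad
s\int_{|y|>a(s)}|y|^p\Lambda(\dd y)\le Ca(s)^p,
\end{equation}
the bounds being trivial for $s$ away from $0$. Since $\alpha<2$, we can fix
$\beta$ with
\[
\alpha/2<\beta<\min\{\alpha,1\}.
\]
By (\ref{K}) with $p=\beta$ and Markov's inequality,
\begin{equation}\label{tail}
s\,\oL(\lambda a(s))\le C\lambda^{-\beta},\qquad 0<s\le1,\ \lambda\ge1.
\end{equation}

\subsection{The largest scaled jump}

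Define
\[
M_t^d=\sup_{0<u\le1}\frac{(\Delta X_u-d(u))_+}{a(u\vee t)}.
\]
As $a$ is nondecreasing, $M_t^0=M_t$. So Theorem \ref{thmM} is the case $d=0$ of
the next lemma.

\begin{lemma}\label{poisson}
The variables $V_t=M_t^d$ satisfy (\ref{form}).
\end{lemma}

\begin{proof}
The event $\{M_t^d\le xr\}$ says that $N$ has no point above the curve
$u\mapsto xr\,a(u\vee t)+d(u)$. Hence
\begin{equation}\label{void}
-\log\p(M_t^d\le xr)=\int_0^1\oL_+\big(xr\,a(u\vee t)+d(u)\big)\,\dd u.
\end{equation}
Let $t^*=e^{-\sqrt L}$. By (\ref{tail}), the intervals $(0,t]$ and $[t^*,1]$
contribute at most $C(xr)^{-\beta}(1+\sqrt L)$. This tends to $0$ because
$\beta>\alpha/2$.

For $u\in[t,t^*]$ and fixed $\lambda>0$, put $z=\lambda r\,a(u)$. Then
\[
-\log z\ge-\log a(t^*)-\log(\lambda r)\sim\sqrt L/\alpha.
\]
So $z\to0$ uniformly in $u$, and $1\le\lambda r\le(-\log z)^{6/\alpha}$ for small
$t$. Thus $a(u)=z\xi(z)^\delta$ with $\delta\in[0,6/\alpha]$, and (\ref{SSV}) and
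(\ref{inv}) yield
\[
Lu\,\oL_+(\lambda r\,a(u))
=\lambda^{-\alpha}\,u\oL_+(a(u))\,\frac{\ell(z)}{\ell(a(u))}
\to\lambda^{-\alpha}
\]
uniformly in $u\in[t,t^*]$. The convergence is also uniform in $\lambda\ge x$,
since the left side is monotone in $\lambda$ and the limit is continuous and
vanishes at infinity. Now take $\lambda=x+D(u)/r$ and substitute $u=t^v$. The
contribution of $[t,t^*]$ to (\ref{void}) becomes
\[
\int_{1/\sqrt L}^1\big(x+D(t^v)/r\big)^{-\alpha}\dd v+o(1)=-\log F_t(x)+o(1).
\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thmDE} and \ref{thm1}}\label{s5}

\subsection{A maximal inequality for general L\'evy processes}

\begin{proposition}\label{prop}
Let $U$ be any real L\'evy process and let $s,h>0$. Outside an event of
probability at most $\p(\sup_{u\le s}|U_u|>h)^2$ we have, for all $0<u\le s$,
\[
U_u\le\sup_{v\le u}(\Delta U_v)_++2h\qquad\text{and}\qquad
\Delta U_u\le(U_u)_++2h.
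\]
\end{proposition}

\begin{proof}
Let $\tau=\inf\{u:|U_u|>h\}$. By the strong Markov property, the event
\[
\Big\{\tau<s,\ \sup_{v\le s}|U_{\tau+v}-U_\tau|>h\Big\}
\]
has probability at most $\p(\sup_{u\le s}|U_u|>h)^2$. Outside it,
\[
|U_u|\le h\quad\text{for }u<\tau,\qquad
|U_u-U_\tau|\le h\quad\text{for }\tau\le u\le s.
\]
So $U_u\le h$ before $\tau$, and
$U_u\le U_{\tau-}+\Delta U_\tau+h\le\Delta U_\tau+2h$ for $\tau\le u\le s$. This
is the first inequality. For the second, $\Delta U_u\le2h$ if $u\ne\tau$, while
$\Delta U_u\le U_u+h$ if $u=\tau$.
\end{proof}

\subsection{Application of Proposition \ref{prop}}

Put $\widehat X_u=X_u-b(u)$. On $[0,s]$ we approximate $\widehat X$ by the L\'evy
process $U_u^{s}=X_u-ub(s)/s$, which has the same jumps as $X$.

\begin{lemma}\label{moment}
For $0<s\le1$,
\[
\sup_{u\le s}|\widehat X_u-U_u^s|\le Ca(s)\qquad\text{and}\qquad
\E\sup_{u\le s}|U_u^s|^\beta\le Ca(s)^\beta.
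\]
\end{lemma}

\begin{proof}
For $0<u\le s$, by (\ref{tail}) with $\lambda=1$,
\[
|\widehat X_u-U_u^s|=u\,\Big|\int_{a(u)<|y|\le a(s)}y\,\Lambda(\dd y)\Big|
\le a(s)\,u\oL(a(u))\le Ca(s).
\]
Next, by (\ref{LI}),
\[
U_u^s=\int_0^u\!\!\int_{|y|\le a(s)}y\,\widetilde N(\dd v,\dd y)
+\int_0^u\!\!\int_{|y|>a(s)}y\,N(\dd v,\dd y).
\]
Apply Jensen's inequality and Doob's $L^2$ inequality to the first term, which is
a martingale. The second term is a finite sum, and $y\mapsto|y|^\beta$ is
subadditive. This gives
\[
\E\sup_{u\le s}|U_u^s|^\beta
\le\Big(4s\int_{|y|\le a(s)}y^2\Lambda(\dd y)\Big)^{\beta/2}
+s\int_{|y|>a(s)}|y|^\beta\Lambda(\dd y),
\]
and (\ref{K}) finishes the proof.
\end{proof}

The following comparison does not use (\ref{SSV}).

\begin{lemma}\label{compare}
Let $d\ge0$ be nondecreasing, and suppose that $|c-b-d|\le Ca$ on $(0,1]$. Then
\[
Y_t^c-M_t^d=O_\p\big(L^{1/(2\beta)}\big)\qquad\text{and}\qquad
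Y_t^c-(Z_t^c)_+=O_\p(1).
\]
\end{lemma}

\begin{proof}
Replacing $c$ by $b+d$ changes $Y_t^c$ and $Z_t^c$ by at most $C$, so let
$c=b+d$. Since $a$ is nondecreasing,
\begin{equation}\label{Yform}
Y_t^c=\sup_{0<u\le1}\frac{(\widehat X_u-d(u))_+}{a(u\vee t)}.
\end{equation}
The range $u\ge t$ gives $(Z_t^c)_+$. The range $u\le t$ gives at most
$\sup_{u\le t}|\widehat X_u|/a(t)$, which is $O_\p(1)$ by Lemma \ref{moment}.
This proves the second claim.

Let $\lambda\ge1$. Apply Proposition \ref{prop} to $U^s$ with $h=\lambda a(s)$,
for each $s=e^{-k}$, $k=0,1,\dots,\lfloor L\rfloor$. By Lemma \ref{moment} and
Markov's inequality, the exceptional events have total probability at most
\begin{equation}\label{bad}
C(L+1)\lambda^{-2\beta}.
\end{equation}
Suppose that none of them occurs. Given $u\in(0,1]$, one of these $s$ satisfies
$s/e<u\vee t\le s$, and then $a(s)\le Ca(u\vee t)$. The proposition and the first
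bound of Lemma \ref{moment} therefore give
\[
\widehat X_u\le m_u+C\lambda a(u\vee t),\qquad
\Delta X_u\le(\widehat X_u)_++C\lambda a(u\vee t).
\]
Subtract $d(u)$ from both inequalities. As $d$ is nonnegative and nondecreasing,
\begin{align*}
m_u-d(u)&\le\sup_{0<v\le u}(\Delta X_v-d(v))_+\le M_t^d\,a(u\vee t),\\
(\widehat X_u)_+-d(u)&\le(\widehat X_u-d(u))_+\le Y_t^c\,a(u\vee t).
\end{align*}
Dividing by $a(u\vee t)$ and taking suprema over $u$, we obtain
$|Y_t^c-M_t^d|\le C\lambda$. For $\lambda=KL^{1/(2\beta)}$ with $K,L\ge1$, the
bound (\ref{bad}) is at most $CK^{-2\beta}$. This proves the first claim.
\end{proof}

Since $\beta>\alpha/2$, we have $L^{1/(2\beta)}=o(r)$. Moreover, for $x>0$ the
events $\{Z_t^c\le xr\}$ and $\{(Z_t^c)_+\le xr\}$ coincide. So Lemmas
\ref{poisson} and \ref{compare} show that
\begin{equation}\label{concl}
\text{if }|c-b-d|\le Ca\text{ on }(0,1],\text{ then }Y_t^c\text{ and }Z_t^c
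\text{ satisfy (\ref{form}).}
\end{equation}
It remains to check the centerings.

\subsection{Proof of Theorem \ref{thmDE}}

Take $d=0$ in (\ref{concl}). This settles the case $c=b$, and for $c=0$ we need
only $|b|\le Ca$. If $\alpha<1$, then $\gamma=\int_{|y|\le1}y\,\Lambda(\dd y)$.
So $b(s)=s\int_{|y|\le a(s)}y\,\Lambda(\dd y)$, and (\ref{K}) with $q=1$ applies.
If $\alpha>1$, then (\ref{K}) with $p=1$ gives $|b(s)|\le|\gamma|s+Ca(s)$. Here
$s\le Ca(s)$, because $a$ has index $1/\alpha<1$. \qed

\subsection{Proof of Theorem \ref{thm1}}

The function $d$ in (\ref{dD}) is nonnegative and nondecreasing. Whenever
$a(s)\le1$,
\[
b(s)=s\Big(\gamma_+-\int_{(a(s),1]}y\,\Lambda(\dd y)\Big)
+s\Big(\gamma_--\int_{[-1,-a(s))}y\,\Lambda(\dd y)\Big)=c_+(s)-d(s).
\]
The remaining $s\in(0,1]$ stay away from $0$, and $b$, $c_+$, $d$ are bounded
there. Hence (\ref{concl}) applies with $c=c_+$ and gives (\ref{lim1}).

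Finally, for each $x>0$ the function $w\mapsto1/x-1/(x+w)$ on $[0,\infty)$ is
bounded, continuous and increasing, and vanishes only at $0$. So the integral in
(\ref{lim1}) tends to $1/x$ if and only if (\ref{iff}) holds. \qed

\end{document}
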